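# Bits Through Half-Duplex Networks of Error-Free Pipes: The Capacity Is Not Computable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider a directed acyclic network with one source and one sink, where every edge is an error-free $(q+1)$-ary pipe and no relay can send and receive in the same slot. With full-duplex relays, the capacity would be the minimum cut. With a schedule fixed in advance, the best rate is the value of a linear program. Higher rates are possible when the schedules carry information, and for cascades the resulting capacity is known. We prove that for general topologies it is not computable. For every $q\ge1$, no algorithm approximates the capacity of all networks with $m$ relays to within a computable error of $o(m)$ bits/use, even if no path contains more than 22 relays. The order of the error is best possible, since predetermined schedules lose at most $m$ bits/use. In particular, no effective family of converse bounds is tight for all such networks. We also give a network with three half-duplex relays whose capacity lies $1/3+o(1)$ bit/use below the cut-set bound, and we show that the bound is tight when no two half-duplex relays are adjacent.

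**Index Terms:** Half-duplex constraint, relay networks, timing, capacity, cut-set bound, coordination, computability.

## I. Introduction

A half-duplex network is a network whose relays must choose, slot by slot, between sending and receiving. We study its most elementary form. The nodes are the vertices of a directed acyclic graph, and each edge is an error-free pipe for $q$ transmission symbols and an idle symbol N. One source sends a message to one sink. There is no noise, interference or broadcast constraint, so any departure from max-flow min-cut is due to the half-duplex constraint alone.

The usual approach is to fix the schedule of every relay beforehand. Lutz, Hausl and Kötter [1] showed that this wastes rate, because a relay can also convey information through its choice of slots. They found the capacity of every cascade, which meets the cut-set bound, and named networks of more elaborate topology as the next target. We show that no computable solution of that problem exists.

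An example shows where the difficulty comes from. In a cascade, the predecessor of a relay knows everything the relay knows, so it can predict the relay's schedule at no cost. Now let a relay $v$ have two predecessors, both half-duplex. If $v$ encodes information in its schedule, both must learn that information in order to send only when $v$ listens. The same bits then travel along two branches, which costs rate at an earlier cut. Table I shows the result for the network of Section VI.

**Table I.** Rates in bits/use (b/u) for the example of Section VI, up to $o(1)$ as $k\to\infty$

| Predetermined schedule | Capacity | Cut-set bound |
|---|---|---|
| $2k-\frac12$ | $2k-\frac13$ | $2k$ |

Timing therefore forces distant nodes to coordinate under rate limits. We show that every coordination task of a rather general kind can be imposed in this way, including tasks whose feasibility is undecidable.

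Section II reviews related work and Section III defines the model. Section IV builds a network and a timing code from a coordination problem. Section V proves the converse and the main result. If $C$ is the capacity and $C_{\rm ts}$ the computable rate of predetermined time-sharing, then

$$C_{\rm ts}\le C\le C_{\rm ts}+m ,$$

and no algorithm improves the error $m$ to a computable $o(m)$. Section VI treats the example, and Section VII gives a class of networks where the cut-set bound remains tight. The Appendix contains the step that recovers permutations from entropy constraints.

## II. Related Literature

Kramer [2] observed that random switching between sending and listening increases the rate of a half-duplex relay. Error-free cascades were solved in [1], certain cascades with two sources in [3], and infinite trees by constrained coding in [4]. For general half-duplex networks, the known results are approximations. They use the fact that a schedule conveys at most one bit per relay and slot; see [5]. For deterministic networks, independent inputs achieve the rates of [6], [7], whereas the cut-set bound permits dependent inputs. Our auxiliary problems are of the kind studied under the name of empirical coordination by Cuff, Permuter and Cover [8].

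Exact solvability of network coding problems with several messages is undecidable [9], as is membership in the closure of the entropic cone [10]. Uncomputability of approximations has come from the theorem $\mathsf{MIP}^*=\mathsf{RE}$ [11] and its version for finite permutations, due to Bowen, Chapman, Lubotzky and Vidick [12], [13].

Two recent papers are closest to ours. Wydaeghe [15] proves that the capacity of Gaussian relay networks is uncomputable, even for one fixed network and even within an error linear in the number of nodes. That paper also reports results of Peng for discrete relay and interference channels. Xiao [16] derives the uncomputability of quantum capacity from [12], [13].

Some ideas below also appear in those papers. Letting the time slots be the points of a permutation action, and detecting fixed points with random labels, appears in [16]. Making parallel branches nearly independent by limiting their input rates appears in [15]. We also use Marton's coupling inequality [17] and the Fourier analysis of the linearity test [18], [19].

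The earlier results rely on the channel law or on multiple demands. Here there is one message, all links are identical and perfect, and the input to the problem is only a graph.

## III. Network Model and Information Flow

### A. Network Model

A *network* is a finite directed acyclic multigraph with a source $s$, which has no incoming edge, and a sink $t$, which has no outgoing edge. The edges are called pipes. The other nodes are relays, each declared either half-duplex or full-duplex. Let $\mathcal Q=\{0,\dots,q-1\}$, $\mathcal X=\mathcal Q\cup\{\mathrm N\}$ and $c=\log(q+1)$. Logarithms are to base 2, and $h$ is the binary entropy function.

In slot $i\in[n]$, the tail of each pipe $e$ sends a symbol $X_e(i)\in\mathcal X$. The symbols of the source are functions of the message. Those of a relay are functions of what it received before slot $i$. A relay *transmits* if at least one of its outgoing symbols differs from N, and *listens* otherwise. Its *schedule* $T_v\subseteq[n]$ is the set of slots in which it transmits. The head $v$ of $e$ receives

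$$Y_e(i)=\begin{cases}\mathrm N,& v\text{ is half-duplex and } i\in T_v,\\ X_e(i),&\text{otherwise.}\end{cases}$$

A relay knows its own mode, so on a path this is the model of [1].

A network is *plain* if all relays are half-duplex, there are no parallel pipes, and no pipe joins $s$ to $t$. The *depth* is the largest number of relays on a path. The main theorem concerns plain networks; the others are a tool.

Let $\Lambda(n)$ be the largest number of distinct observations that the source can cause at the sink in $n$ slots, over all choices of the relay functions. Correctly decoded messages have distinct observations. Conversely, distinct observations give an error-free code, and codes can be concatenated. Hence the capacity with vanishing error probability is

$$C=\sup_n n^{-1}\log\Lambda(n).\tag{III.1}$$

In converse proofs we may thus assume an error-free code with a uniform message.

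We identify subsets of $[n]$ with binary words, and write $\oplus$ for symmetric difference. For a random set $T$, let $\|T\|=\mathbb E|T|/n$, and put $\tau_v=\|T_v\|$. Subadditivity and concavity give

$$H(T\mid T')\le n\,h(p)\quad\text{whenever }\|T\oplus T'\|\le p\le\tfrac12 .\tag{III.2}$$

### B. Information Flow

A *cut* is a set $U$ of nodes with $s\in U$ and $t\notin U$. The set of pipes leaving it is $\partial U$.

**Lemma 1.** Let $U$ be a cut and $U'$ a set of half-duplex relays in $U$. Call a pipe *idle* in a slot if its tail is in $U'$ and listens, or if its head is half-duplex and transmits. Let $a_e$ be the expected fraction of slots in which $e$ is not idle. Then every error-free code has rate

$$R\le |U'|+c\sum_{e\in\partial U}a_e .$$

*Proof.* Let $Y(i)$ collect the symbols received on $\partial U$ in slot $i$. By induction, the symbols sent in slot $i$ by nodes outside $U$ are functions of $Y(1),\dots,Y(i-1)$. In particular, the message is a function of $Y(1),\dots,Y(n)$.

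Given the past and the $|U'|$ modes in slot $i$, it is known which pipes are idle, and these deliver N. So the entropy of $Y(i)$ given the past is at most $|U'|$ plus $c$ times the expected number of pipes that are not idle. Sum over $i$. ∎

Unless stated otherwise, $U'$ consists of all half-duplex relays in $U$.

**Lemma 2.** Suppose that in a network $\mathcal N$ no pipe joins $s$ to $t$, and every bundle of parallel pipes has a full-duplex relay at one end. For each integer $\kappa\ge1$ one can construct a plain network $\mathcal N'$ with

$$\tfrac{\kappa}{\kappa+4}\,C(\mathcal N)\le C(\mathcal N')\le C(\mathcal N).$$

Along any path, each full-duplex relay is replaced by five relays.

*Proof.* Replace each full-duplex relay by the following half-duplex relays:

- a core;
- an input buffer at the end of each incoming pipe, joined to the core by $\kappa$ disjoint paths of two pipes;
- an output buffer at the start of each outgoing pipe, joined from the core by $\kappa$ such paths.

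A full-duplex relay can simulate all the nodes that replace it, which gives the upper bound.

For the lower bound, run $\kappa$ copies of a code for $\mathcal N$ in rounds of $\kappa+4$ slots. The first $\kappa$ slots of round $i$ carry slot $i$ of the $\kappa$ copies. During these slots the input buffers listen, the output buffers send, and the original half-duplex relays act as in the respective copy. In the next two slots, the symbols held by the input buffers travel to the core. In the last two, the core supplies the output buffers for round $i+1$. ∎

## IV. A Timing Code for Networks with Coordinated Schedules

### A. General Idea

A *coordination problem* consists of a finite alphabet $\Sigma$, maps $f_0,\dots,f_J$ from $\Sigma$ to binary vectors, and positive integers $r_0,\dots,r_J$. No output bit of any $f_j$ is constant, and $f_0$ has exactly $r_0$ output bits. The maps act on words letter by letter. A *target type* is a strictly positive rational distribution $\mu$ on $\Sigma$ under which $f_0$ is uniform.

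An *$\varepsilon$-codebook* for $\mu$ is a set $\mathcal C\subseteq\Sigma^n$, for some $n$, of words of type exactly $\mu$, such that $f_0$ is injective on $\mathcal C$ and

$$|\mathcal C|\ge2^{n(r_0-\varepsilon)},\qquad |f_j(\mathcal C)|\le2^{nr_j}\quad(j\ge1).$$

A *$\delta$-solution* for $\mu$ is a random word $A\in\Sigma^n$, for some $n$, whose expected type is within $\delta$ of $\mu$ in total variation, and for which

$$H(f_0(A))\ge n(r_0-\delta),\qquad H(f_j(A))\le n(r_j+\delta)\quad(j\ge1).$$

We build a network in which the letter $A(i)$ says which relays transmit in slot $i$. Three mechanisms enforce the conditions above.

- A heavy stream of *payload* forces prescribed duty cycles and keeps adjacent relays from transmitting together. This fixes the type of $A$.
- The word $f_j(A)$ is the schedule of two sets of relays whose only common input has rate $r_j$. This bounds its entropy from above.
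- The word $f_0(A)$ is the schedule of relays whose timing must deliver part of the message. This bounds its entropy from below.

### B. The Network

Fix a problem, a target type $\mu$, a rational $\varepsilon\in(0,1/16]$ and an integer $K\ge2c/\varepsilon$. Let $k$ be a large multiple of the denominators of $\mu$, and put $F=k^2$.

The half-duplex relays form $K$ identical *banks*. Each relay $v$ has a letter set $\Sigma_v\subset\Sigma$ and a nominal duty cycle $d_v=\mu(\Sigma_v)\in(0,1)$. A bank contains:

1. for each $\sigma\in\Sigma$, a relay $a_\sigma$ with letter set $\Sigma\setminus\{\sigma\}$;
2. for each output bit of $f_0$, a *probe*, whose letter set is the set where that bit equals 1;
3. for each output bit of each $f_j$ with $j\ge1$, two *twins*, whose letter set is defined in the same way;
4. for each $\sigma$, two *clusters* $B_\sigma$ and $V_\sigma$ of $k$ relays each, with letter set $\{\sigma\}$.

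The relays in items 1–3 are the *front relays*. Within a bank, single *conflict pipes*, written $u\to v$, run

- from each front relay $u$ to every relay of $V_\sigma$, for all $\sigma\notin\Sigma_u$;
- from $a_\sigma$ to every relay of $B_\sigma$;
- from every relay of $B_\sigma$ to every relay of $V_{\sigma'}$, for all $\sigma'\ne\sigma$.

The two ends of a conflict pipe have disjoint letter sets.

The full-duplex relays are controllers $z_0,\dots,z_J$, a feeder $\varphi_v$ for each half-duplex relay $v$, and a collector $z_*$. The twins of $f_j$ have controller $z_j$, and all other half-duplex relays have controller $z_0$. Put

$$d=\min_\sigma\mu(\sigma),\qquad b=|\Sigma|+1,\qquad b'=\lceil b/d\rceil,$$

$$\theta=Kr_0\left(1+\tfrac12\log q\right),\qquad \Pi=\sum_vF(1-d_v),$$

$$W_v=\Big\lceil \frac{F(1-d_v)+\sum_{u\to v}d_u}{d_v}\Big\rceil ,\qquad D_v=W_v-\#\{w:v\to w\}.\tag{IV.1}$$

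Each relay meets $O(k)$ conflict pipes and $W_v=\Theta(k^2)$, so $D_v\ge1$ for large $k$. Table II lists the remaining pipes. The ceilings there can be evaluated by comparing integer powers.

**Table II.** Pipes other than conflict pipes

| From | To | Number |
|---|---|---|
| $s$ | $z_0$ | $\ell_0=\lceil\theta/c\rceil$ |
| $z_0$ | $z_j$, $j\ge1$ | $\ell_j=\lceil Kr_j/c\rceil$ |
| $z_0$ | $z_*$ | $Kb$ |
| controller of $v$ | $\varphi_v$ | $b$ |
| $s$ | $\varphi_v$ | $F(1-d_v)$ |
| $\varphi_v$ | $v$ | $F+b'$ |
| $v$ | $z_*$ | $D_v$ |
| $z_*$ | $t$ | $\Pi$ |
| each probe | $t$ | $1$ |

Call this network $\mathcal N_\mu$, and put $R^*=c\Pi+\theta$. The network is acyclic and satisfies the hypothesis of Lemma 2. A path contains at most four full-duplex and two half-duplex relays, or at most three of each. So the plain network obtained from Lemma 2 has depth at most 22.

### C. Achievable Rate

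**Lemma 3.** If $\mu$ has an $\varepsilon$-codebook, then $C(\mathcal N_\mu)\ge R^*-\varepsilon K$.

*Proof.* We use blocks of the codebook length $n$. For each block, the message selects one codeword $A\in\mathcal C$ per bank, $n/2$ symbols from $\mathcal Q$ per probe, and $n\Pi$ payload symbols from $\mathcal X$. The rate is at least

$$K(r_0-\varepsilon)+\tfrac12Kr_0\log q+c\Pi=R^*-\varepsilon K.$$

Relay $v$ sends in the $nd_v$ slots with $A(i)\in\Sigma_v$ and listens in the others.

*Control data* is distributed during the four preceding blocks. Since $|\mathcal C|\le2^{nr_0}$, the codewords and probe symbols take at most $2^{n\theta}$ values and fit on the pipes to $z_0$. The $K$ words $f_j(A)$ fit on the pipes to $z_j$.

Each twin is told its schedule through its feeder. Every other half-duplex relay is told the codeword of its bank, and a probe also gets its symbols. This takes at most $bn$ pipe symbols per relay. They fit on $b'$ pipes from the feeder, because the relay listens in at least $dn$ slots. The collector is told all $K$ codewords.

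*Payload* moves one hop per block. Relay $v$ receives $nF(1-d_v)$ symbols on the other $F$ pipes from its feeder, and $nd_u$ symbols on each conflict pipe $u\to v$. None are lost, because $\Sigma_u$ and $\Sigma_v$ are disjoint. The relay sends $nd_v$ symbols on each outgoing conflict pipe and the rest to $z_*$. By (IV.1), the rest fits on $D_v$ pipes. Every receiver knows which slots carry payload. The collector obtains $n\Pi$ symbols per block and forwards them to $t$.

A probe also sends its symbols from $\mathcal Q$ to $t$ in its $n/2$ sending slots. The sink reads these symbols, and their positions reveal $f_0(A)$ and hence $A$.

A fixed codeword and dummy payload fill the pipeline at the start. The resulting loss vanishes as the number of blocks grows. ∎

## V. Capacity Results

We first show that every code with rate near $R^*$ solves the coordination problem. It matters that the threshold $\varepsilon$ does not depend on $\mu$.

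**Lemma 4.** Suppose $4\varepsilon+r_0h(2\sqrt\varepsilon)\le\delta$. One can compute $k$ such that $C(\mathcal N_\mu)>R^*-2\varepsilon K$ implies that $\mu$ has a $\delta$-solution.

*Proof.* Take an error-free code of length $n$ and rate $R>R^*-2\varepsilon K$. Then $R\ge c\Pi$. Constants in $O(\cdot)$ are computable from $q$, the problem, $\mu$ and $K$. They do not depend on $k$ or on the code.

*Step 1: Duty cycles and overlaps.* Lemma 1 for the cut $\{s,\varphi_v\}$ gives

$$\Pi\le\ell_0+\Pi-F(1-d_v)+(F+b')(1-\tau_v).$$

Therefore

$$\tau_v\le d_v+O(1/F).\tag{V.1}$$

Let $\mathcal U$ be a nonempty set of half-duplex relays, and let $\mathcal E$ be the set of conflict pipes leaving it. Apply Lemma 1 to the cut consisting of $s$, $\mathcal U$ and the feeders of $\mathcal U$. Counting at most $|\mathcal U|$ probe pipes and using $c\ge1$, we get

$$\sum_{v\in\mathcal U}F(1-d_v)\le \ell_0+2|\mathcal U|+\sum_{v\in\mathcal U}D_v\tau_v+\sum_{(v\to w)\in\mathcal E}\big(\tau_v-\|T_v\cap T_w\|\big).\tag{V.2}$$

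For $\mathcal U=\{v\}$ this implies $F(1-d_v)\le O(1)+W_v\tau_v$. By (IV.1), $W_vd_v\le F(1-d_v)+O(k)$. Together with (V.1), this yields

$$\tau_v=d_v+O(1/k)\quad\text{for all }v.\tag{V.3}$$

Now suppose that no conflict pipe enters $\mathcal U$ from outside. Sum the inequality $W_vd_v\le F(1-d_v)+\sum_{u\to v}d_u+1$ over $\mathcal U$. The internal pipes cancel, leaving

$$\sum_{v\in\mathcal U}D_vd_v+\sum_{(v\to w)\in\mathcal E}d_v\le\sum_{v\in\mathcal U}F(1-d_v)+|\mathcal U| .$$

Insert this in (V.2), and use (V.1) with $W_v=O(F)$. We obtain

$$\sum_{(v\to w)\in\mathcal E}\|T_v\cap T_w\|=O(|\mathcal U|).\tag{V.4}$$

*Step 2: The word $A$.* Work in one bank. Apply (V.4) to a single front relay $u$. It shows that $\|T_u\cap T_w\|$ is $O(1/k)$ on average over $w$ in any cluster to which $u$ has pipes. Apply (V.4) to $\{a_\sigma\}\cup B_\sigma$. It shows that $\|T_v\cap T_w\|$ is $O(1/k)$ on average over $(v,w)\in B_\sigma\times V_{\sigma'}$, for $\sigma'\ne\sigma$.

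Let $\bar T_\sigma$ be the set of slots in which $a_\sigma$ listens. For $w\in B_\sigma\cup V_\sigma$, (V.3) gives

$$\|T_w\oplus\bar T_\sigma\|=2\|T_{a_\sigma}\cap T_w\|+O(1/k),$$

which is $O(1/k)$ on average over each of the two clusters. We may therefore replace cluster schedules by the sets $\bar T_\sigma$ in the overlap bounds:

$$\|\bar T_\sigma\cap\bar T_{\sigma'}\|=O(1/k)\quad(\sigma\neq\sigma'),\qquad \|T_u\cap\bar T_\sigma\|=O(1/k)\quad(u\text{ front},\ \sigma\notin\Sigma_u).$$

Also $\|\bar T_\sigma\|=\mu(\sigma)+O(1/k)$. Hence all but an expected fraction $O(1/k)$ of the slots lie in exactly one set $\bar T_\sigma$. For such a slot $i$, put $A(i)=\sigma$. Give the other slots a fixed letter.

The expected type of $A$ is within $O(1/k)$ of $\mu$. For a front relay $u$, the set $T_u$ is almost contained in $\{i:A(i)\in\Sigma_u\}$ and has almost the same expected size. Thus

$$\|T_u\oplus\{i:A(i)\in\Sigma_u\}\|=O(1/k).\tag{V.5}$$

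From now on, $A\in\Sigma^{Kn}$ denotes the concatenation over all banks.

*Step 3: Upper bounds.* Fix $j\ge1$. Let $S$ be the schedules of the first members of all twin pairs of $f_j$, and $S'$ those of the second members. Let $P$ and $P'$ be the sequences sent by the source to their respective feeders, and let $G_j$ be the sequence sent from $z_0$ to $z_j$.

Front relays hear only their feeders. So $S$ is a function of $(P,G_j)$, and $S'$ is a function of $(P',G_j)$. Let $P^c$ denote all source outputs other than $P$. It determines $P'$ and $G_j$, and $(P,P^c)$ determines the message. Hence

$$I(P;P^c)\le nc(\ell_0+\Pi)-nR\le n(c+2\varepsilon K),$$

and

$$I(S;S')\le H(G_j)+I(P;P'\mid G_j)\le n(Kr_j+c)+n(c+2\varepsilon K).$$

By (V.5), both $S$ and $S'$ agree with $f_j(A)$ outside an expected fraction $O(1/k)$ of the positions. So for large $k$, (III.2) gives

$$H(f_j(A))\le I(S;S')+H(S\mid S')+H(f_j(A)\mid S)\le Kn(r_j+4\varepsilon).$$

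*Step 4: The lower bound.* The pipes from $z_*$ carry at most $nc\Pi$ bits. So the sequences on the probe pipes have joint entropy at least $n(\theta-2\varepsilon K)$.

Let $S^\circ$ indicate the positions in which these sequences differ from N, and let $p$ be its expected density. The joint entropy is at most $H(S^\circ)+Knr_0\,p\log q$. The set $S^\circ$ is contained in the probe schedules, so $p\le\frac12+O(1/k)$. For large $k$, therefore,

$$Knr_0\,h(p)\ge H(S^\circ)\ge Kn(r_0-3\varepsilon).$$

Since $1-h(p)\ge2(p-\frac12)^2$, we have $p\ge\frac12-\sqrt{3\varepsilon/2}$. By (V.3) and (V.5), $S^\circ$ and $f_0(A)$ then differ in an expected fraction at most $2\sqrt\varepsilon$ of the positions, again for large $k$. Hence

$$H(f_0(A))\ge Kn\big(r_0-3\varepsilon-r_0h(2\sqrt\varepsilon)\big).$$

So $A$ is a $\delta$-solution. Every requirement on $k$ above is effective. ∎

We now choose the coordination problem. A *subgroup test* consists of a finite set $\mathcal G$ of generators, a finite set $\mathcal W$ of reduced words in them and their inverses, and a function $\Phi$ from the subsets of $\mathcal W$ to the rationals in $[0,1]$.

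An *action* assigns a permutation $\pi_g$ of some $[n]$ to each generator. It extends to words by $\pi_{ww'}=\pi_w\circ\pi_{w'}$. Its *score* is

$$\frac1n\sum_{i=1}^n\Phi\big(\{w\in\mathcal W:\pi_w(i)=i\}\big).$$

The *value* $\mathrm{val}$ of the test is the supremum of the scores of all actions. This is the sofic value of [12], with the challenges averaged into one function.

**Fact** ([12], [13]; stated in this form in [14, Fact 1.10]). No algorithm, given a subgroup test and a rational $\zeta>0$, returns a number within $\zeta$ of its value.

By adding words that $\Phi$ ignores, we may assume that $\mathcal W$ is closed under prefixes and contains the empty word $e$, the generators and their inverses. We may also assume $\mathcal G\neq\emptyset$.

Given $\zeta\in(0,1)$, choose $L$ with $|\mathcal W|2^{-L}\le\zeta/3$. A letter of $\Sigma$ consists of $4|\mathcal G|+L|\mathcal W|$ bits. We view a word over $\Sigma$ as a family of binary words:

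- *data* $\xi_g,\xi'_g,\eta_g,\eta'_g$ for $g\in\mathcal G$;
- *masks* $M_{l,w}$ for $l\in[L]$ and $w\in\mathcal W$.

Write $\mathbf M_l=(M_{l,w})_{w\in\mathcal W}$. Let $[\xi,\eta]_M$ be the word that equals $\xi$ on $M$ and $\eta$ elsewhere.

The map $f_0$ returns all $\xi_g$, $\eta'_g$ and $M_{l,e}$, so $r_0=2|\mathcal G|+L$. The other maps return the following, for all $g$ and $l$:

- **(a)** each of $(\xi_g,\xi'_g)$, $(\eta_g,\eta'_g)$ and $\mathbf M_l$, with rate 1;
- **(b)** $(\xi_g\oplus\eta_g,\ \xi'_g\oplus\eta'_g)$, with rate 1;
- **(c)** $\big(\mathbf M_l,\ [\xi_g,\eta_g]_{M_{l,w}},\ [\xi'_g,\eta'_g]_{M_{l,wg}}\big)$, with rate 2, whenever $w,wg\in\mathcal W$.

The score of a letter is $\Phi$ evaluated at the set of all $w$ whose $L$ mask bits equal those of $e$. Let $\Phi(\mu)$ be the mean score under $\mu$.

**Lemma 5.** For this problem the following hold.

1. Given $\varepsilon>0$, one can compute a finite list of target types, one of which has an $\varepsilon$-codebook and satisfies $\Phi(\mu)\ge\mathrm{val}-\zeta$.
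2. One can compute $\delta>0$ such that every target type with a $\delta$-solution satisfies $\Phi(\mu)\le\mathrm{val}+\zeta$.

*Proof.* Part 2 is proved in the Appendix.

For part 1, take an action on $[n_0]$ with score at least $\mathrm{val}-\zeta/3$. Choose the words returned by $f_0$ freely, and define the others by

$$\xi'_g=\xi_g\circ\pi_g,\qquad \eta'_g=\eta_g\circ\pi_g,\qquad M_{l,w}=M_{l,e}\circ\pi_w .$$

This gives $2^{r_0n_0}$ words over $\Sigma$, on which $f_0$ is injective. Each map in (a) or (b) takes at most $2^{n_0}$ values on them. Each map in (c) takes at most $2^{2n_0}$ values, because its third entry is its second entry composed with $\pi_g$.

Let $\mu^*$ be the average type of these words. Then $f_0$ is uniform under $\mu^*$. If $\pi_w(i)\neq i$, the masks of $w$ and $e$ all agree at $i$ with probability $2^{-L}$. Hence $\Phi(\mu^*)\ge\mathrm{val}-2\zeta/3$.

Put $\rho=\min\{\zeta/3,\varepsilon/(2r_0)\}$ and $D=\lceil|\Sigma|/\rho\rceil$. The list consists of all target types whose values are multiples of $2^{-r_0}/D$. It contains a type $\mu$ with $\mu(\sigma)>(1-\rho)\mu^*(\sigma)$ for all $\sigma$. To see this, round each $(1-\rho)\mu^*(\sigma)$ strictly upward to such a multiple. Each fiber of $f_0$ then has mass at most $2^{-r_0}$, and any remainder can be added to one of its letters. This type satisfies $\Phi(\mu)\ge\Phi(\mu^*)-\rho\ge\mathrm{val}-\zeta$.

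Concatenate the words above to a large length $n_1$. By the law of large numbers and the polynomial bound on the number of types, $2^{n_1(r_0-o(1))}$ of the concatenations share one type $\nu=\mu^*+o(1)$.

Let $n$ be the least multiple of the common denominator of $\mu$ with $n\ge n_1/(1-\rho)$. For large $n_1$ we have $n\mu\ge n_1\nu$ letter by letter. So one fixed suffix turns all these words into words of type $\mu$. Their rate tends to $r_0(1-\rho)>r_0-\varepsilon$, so they form an $\varepsilon$-codebook. ∎

**Theorem 1.** Fix $q\ge1$ and a computable function $\Delta:\mathbb N\to\mathbb Q$ with $\Delta(m)/m\to0$. There is no algorithm that, given a plain network with $m$ relays and depth at most 22, returns a number within $\Delta(m)$ b/u of its capacity.

*Proof.* Suppose there is one. Take $j$ copies of a plain network that share only $s$ and $t$. By (III.1), the result has capacity $jC$. It is plain, has the same depth, and has $jm$ relays. Searching for $j$ with $\Delta(jm)/j$ small, we can compute $C$ to any accuracy. By Lemma 2 and the bound $C(\mathcal N_\mu)\le c(\ell_0+\Pi)$, we can then compute every $C(\mathcal N_\mu)$ to any accuracy.

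Given a test and $\zeta$, proceed as follows.

1. Compute $\delta$ from part 2 of Lemma 5.
2. Choose $\varepsilon$ as in Lemma 4 and $K\ge2c/\varepsilon$.
3. Compute the list from part 1 of Lemma 5.
4. For each $\mu$ in the list, build $\mathcal N_\mu$ with $k$ from Lemma 4, and estimate $C(\mathcal N_\mu)-R^*$ to within $\varepsilon K/4$. Accept $\mu$ if the estimate is at least $-3\varepsilon K/2$.
5. Return the largest $\Phi(\mu)$ among the accepted types.

By Lemma 4, every accepted type has a $\delta$-solution. So the output is at most $\mathrm{val}+\zeta$. By Lemma 3, the type promised in part 1 of Lemma 5 is accepted. So the output is at least $\mathrm{val}-\zeta$. This contradicts the Fact. ∎

The next bound is the familiar one-bit-per-relay estimate (cf. [2], [5]). It shows that the order in Theorem 1 is best possible.

For a distribution $\lambda$ on the joint modes of the half-duplex relays, let $\lambda(e)$ be the probability that pipe $e$ has neither a listening half-duplex tail nor a transmitting half-duplex head. Define

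$$C_{\rm ts}=\max_\lambda\min_U\ c\sum_{e\in\partial U}\lambda(e).$$

This is $c$ times the value of a rational linear program.

**Theorem 2.** Every network with $m$ half-duplex relays satisfies $C_{\rm ts}\le C\le C_{\rm ts}+m$.

*Proof.* A predetermined schedule with mode frequencies $\lambda$ turns each pipe $e$ into a link of rate $c\lambda(e)$, and routing achieves the minimum cut. Conversely, given a code, let $\lambda$ be the distribution of the modes in a uniformly chosen slot. Then $a_e=\lambda(e)$ in Lemma 1 for every cut. ∎

*Remarks:*

1. By (III.1), the true statements "$C>R$" with rational $R$ can be listed by an algorithm. If the true statements "$C<R$" could also be listed, $C$ would be computable. So every sound method of proving converses, with mechanically checkable proofs, misses a true strict upper bound for some plain network.
2. In particular, there is no general capacity formula that maximizes computable information expressions over finitely many auxiliary variables with computably bounded alphabets.
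3. Since $C_{\rm ts}$ is computable, the uncomputable part of the capacity is exactly the timing gain $C-C_{\rm ts}$.

## VI. Numerical Example

We derive Table I. Let $q=1$ and $k\ge2$. For $i=1,2$, the network has $k$ pipes from $s$ to a full-duplex relay $\varphi_i$, $2k$ pipes from $\varphi_i$ to $u_i$, and $2k$ pipes from $u_i$ to $v$. There are $4k-2$ pipes from $v$ to $t$. The relays $u_1,u_2,v$ are half-duplex. All $o(1)$ terms refer to $k\to\infty$.

*Predetermined schedule.* If $v$ transmits in a fraction $\tau$ of the slots, the rate is at most $\min\{4k(1-\tau),(4k-2)\tau\}$. At the best $\tau$, this is attained by letting $u_1$ and $u_2$ send when $v$ listens. Hence $C_{\rm ts}=2k-\frac12+o(1)$.

*Cut-set bound.* The source cut gives at most $2k$. Let $s,\varphi_1,\varphi_2$ send independent uniform vectors. With probability $\frac12$, let $u_1,u_2$ send independent uniform vectors while $v$ is silent. Otherwise, let $v$ send a uniform non-silent vector while they are silent.

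If $\varphi_i$ or $u_i$ lies outside the cut, branch $i$ contributes at least $k$. If both lie inside and $v$ lies outside, it contributes $k$ through the pipes to $v$. If $v$ lies inside, its output contributes $2k-o(1)$ when both branches lie inside, and at least $k$ in any case. So the bound is $2k-o(1)$.

*Achievability.* Give $v$ a schedule codebook of rate $\frac13$ with duty cycle $\tau=(2k-\frac23)/(4k-2)$. The source sends the schedule index to both branches in advance, together with separate payloads of rate $k-\frac13-o(1)$.

Each $u_i$ listens while $v$ transmits, which suffices because $\tau>\frac12$. It forwards its payload and half of the index while $v$ listens, at the available rate $2k(1-\tau)=k-\frac16-o(1)$. Relay $v$ sends the payload in non-silent vectors, and its timing conveys the index. The total rate is $2k-\frac13-o(1)$.

*Converse.* Let $R=2k-x$ with $0\le x\le1$. Lemma 1 for the cuts $\{s,\varphi_i\}$ and $\{s,\varphi_i,u_i\}$ gives

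$$\tau_{u_i}\le\tfrac12+\tfrac1{2k},\qquad \|T_{u_i}\setminus T_v\|\ge\tfrac12-\tfrac1k .$$

The observation of the sink satisfies

$$R\le H(T_v)/n+(4k-2)\tau_v ,\tag{VI.1}$$

so $\tau_v\ge\frac12-O(1/k)$. Thus each $T_{u_i}$ is within $O(1/k)$ of the complement of $T_v$.

The two source outputs have mutual information at most $nx$, and each determines one of the sets $T_{u_i}$. By (III.2),

$$H(T_v)\le I(T_{u_1};T_{u_2})+n\cdot o(1)\le n(x+o(1)).$$

Finally, Lemma 1 for the cut $\{s,\varphi_1,\varphi_2,u_1,u_2\}$ with $U'=\emptyset$ gives $\tau_v\le\frac12+\frac{x}{4k}$. Substituting both bounds in (VI.1) yields $2k-x\le2k-1+2x+o(1)$, that is, $x\ge\frac13-o(1)$.

## VII. Extension to Other Networks

Both the example and Theorem 1 use pipes between half-duplex relays. Without such pipes, a max-flow min-cut theorem survives for every topology. It is a short consequence of [6], [7].

For each half-duplex relay $v$, choose a distribution $P_v$ of its output vector, and let $p_v$ be the probability that $v$ listens. Put $p_v=1$ for the other nodes. For a cut $U$, let $H_v(U)$ be the entropy under $P_v$ of the symbols that $v$ sends on $\partial U$. Let $\partial_0U$ be the set of pipes in $\partial U$ whose tail is not half-duplex.

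**Theorem 3.** If no pipe joins two half-duplex relays, the capacity equals the cut-set bound and is given by

$$C=\max_{(P_v)}\min_U\Big\{c\sum_{e\in\partial_0U}p_{\mathrm{head}(e)}+\sum_{v\in U\text{ half-duplex}}H_v(U)\Big\}.$$

*Proof.* The cut-set bound [20] is $\max\min_UH(Y_{U^c}\mid X_{U^c})$, with the maximum over joint input distributions. For any distribution with marginals $P_v$, subadditivity bounds this entropy by the expression in braces.

Equality holds for all $U$ at once if the nodes use independent inputs and all pipes whose tail is not half-duplex carry independent uniform symbols. In a deterministic network, $\min_UH(Y_{U^c}\mid X_{U^c})$ is achievable for every product distribution [6], [7]. ∎

In the other direction, Theorem 1 applies to every class of networks that contains the plain ones. For $q=1$, reading N as zero makes a plain network a half-duplex linear deterministic network. So the capacity of that class, with information-dependent schedules, is not computable either.

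## VIII. Conclusion

Information-dependent scheduling raises the rate of half-duplex networks, and in cascades its benefit is known exactly. We have shown that in general graphs the benefit cannot be computed, even with one message and identical error-free pipes. Predetermined scheduling comes within one bit per relay of capacity, and no algorithm has a worst-case guarantee of computably smaller order.

Three questions remain open. We have not exhibited a single network whose capacity is a noncomputable number. We have not excluded an algorithm with error $am$ for each fixed $a>0$. Our relays may also send different symbols on different pipes, so the proof does not cover the broadcast and collision model used for the butterfly network in [1].

## Appendix

For a binary word $\xi$ and a set $S$, let $\xi_S$ be the restriction of $\xi$ to $S$. We use Marton's inequality [17] in the following form, obtained by applying it for each value of $Z$ and averaging.

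> If $T\in\{0,1\}^n$ and $H(T\mid Z)\ge(1-\gamma)n$, then on an enlarged probability space there is a uniform word $\Omega$, independent of $Z$, with $\|T\oplus\Omega\|\le\sqrt\gamma$.

For $\gamma>0$, put

$$\lambda=3\gamma+3h(\sqrt\gamma),\qquad\alpha=13(4\gamma+\lambda)+3\sqrt\gamma,\qquad\beta=33\alpha+\gamma+h(33\alpha).$$

We assume that $\gamma$ is small enough for $33\alpha\le\frac12$. Note that $\beta\to0$ as $\gamma\to0$.

**Lemma 6.** Let $Z$ be a finite random variable. Let $\xi,\xi'\in\{0,1\}^n$ be functions of $Z$, each with entropy at least $(1-\gamma)n$. Call a pair $(S,S')$ of random sets, jointly distributed with $Z$, *matched* if

$$H(\xi_S\mid\xi'_{S'},S,S')\le\gamma n,\qquad H(\xi'_{S'}\mid\xi_S,S,S')\le\gamma n,\qquad I(Z;S,S')\le\gamma n .$$

Suppose that

- some matched pair $(T,T')$ has $H(T\mid Z)\ge(1-\gamma)n$ and $H(T'\mid T)\le\gamma n$;
- some matched pair $(S,S')$ has $H(S'\mid Z)\ge(1-\gamma)n$.

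Then there are permutations $\pi_z$ of $[n]$, one for each value of $Z$, such that every matched pair satisfies

$$\|S'\oplus(S\circ\pi_Z)\|\le\beta .$$

*Proof.*

*Step 1: Matched pairs preserve sizes.* Take at most three matched pairs $(S_j,S'_j)$ on a common space with $Z$. Let $\mathbf S$ be the tuple of all of them, and assume $I(Z;\mathbf S)\le\lambda n$. Let $V$ be a union of some of the $S_j$, and $V'$ the corresponding union of the $S'_j$. Then

$$H(\xi_V\mid\mathbf S)\ge H(\xi\mid\mathbf S)-n(1-\|V\|)\ge n(\|V\|-\gamma-\lambda),$$

$$H(\xi_V\mid\mathbf S)\le H(\xi'_{V'}\mid\mathbf S)+3\gamma n\le n(\|V'\|+3\gamma).$$

By symmetry, $\|V\|$ and $\|V'\|$ differ by at most $4\gamma+\lambda$. Now use

$$|S_1\oplus S_2|=2|S_1\cup S_2|-|S_1|-|S_2|,$$

$$|S_1\oplus S_2\oplus S_3|=4|S_1\cup S_2\cup S_3|-2\sum_{j<j'}|S_j\cup S_{j'}|+\sum_j|S_j| .$$

It follows that

$$\Big|\,\big\|\textstyle\bigoplus_jS_j\big\|-\big\|\bigoplus_jS'_j\big\|\,\Big|\le13(4\gamma+\lambda).\tag{A.1}$$

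*Step 2: Sampling matched pairs.* Couple $T$ with a uniform word $\Omega$ as in Marton's inequality. By (III.2),

$$H(T,T'\mid\Omega)\le n\big(h(\sqrt\gamma)+\gamma\big)=\lambda n/3 .$$

Let $\Omega_j$ be uniform and independent of $Z$. A *sample at $\Omega_j$* is a pair $(T_j,T'_j)$ drawn from the conditional law of $(T,T')$ given $(Z,\Omega)$, evaluated at $(Z,\Omega_j)$, using fresh randomness. Every sample is matched, and $\|T_j\oplus\Omega_j\|\le\sqrt\gamma$.

Take up to three samples at words that are jointly independent of $Z$. By the entropy bound above, they reveal at most $\lambda n$ bits about $Z$. So (A.1) applies in the following two cases.

- If $\Omega_2$ is obtained from $\Omega_1$ by flipping each bit independently with probability $p$, then
$$\big|\,\|T'_1\oplus T'_2\|-p\,\big|\le\alpha .\tag{A.2}$$
- If $\Omega_1,\Omega_2$ are independent and $\Omega_3=\Omega_1\oplus\Omega_2$, then
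$$\|T'_1\oplus T'_2\oplus T'_3\|\le\alpha .\tag{A.3}$$

Next, let $(S,S')$ be any matched pair. Choose $\Omega_1$ independently of $(Z,S,S')$, and put $\Omega_2=\Omega_1\oplus S$. Then $\Omega_2$ is also uniform and independent of $Z$. The pair and the two samples together reveal at most $\gamma n+2\lambda n/3\le\lambda n$ bits about $Z$. Since $\|S\oplus T_1\oplus T_2\|\le2\sqrt\gamma$, (A.1) gives

$$\|S'\oplus T'_1\oplus T'_2\|\le\alpha .\tag{A.4}$$

*Step 3: Each output bit copies an input bit.* For each $z$ and each $i\in[n]$, define

$$\psi_{z,i}(\omega)=\mathbb E\big[(-1)^{T'(i)}\mid Z=z,\ \Omega=\omega\big].$$

Let $\hat\psi(E)$, for $E\subseteq[n]$, be its Fourier coefficients. They satisfy $\sum_E\hat\psi(E)^2\le1$. Write $\langle\cdot\rangle$ for the average over $Z$ and a uniform $i$. Inequalities (A.2) and (A.3) become

$$\Big|\Big\langle\sum_E\hat\psi(E)^2(1-2p)^{|E|}\Big\rangle-(1-2p)\Big|\le2\alpha,\qquad\Big\langle\sum_E\hat\psi(E)^3\Big\rangle\ge1-2\alpha .$$

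Let $w_0,w_1,w_2$ be the averaged sums of $\hat\psi(E)^2$ over $|E|=0$, $|E|=1$ and $|E|\ge2$, respectively. Taking $p=\frac12$ gives $w_0\le2\alpha$. Taking $p=\frac14$ gives

$$w_0+\tfrac12w_1+\tfrac14w_2\ge\tfrac12-2\alpha .$$

Since $w_0+w_1+w_2\le1$, we get $w_2\le12\alpha$. Consequently,

$$\Big\langle\sum_j\hat\psi(\{j\})^3\Big\rangle\ge1-16\alpha .$$

Let $\pi_z(i)$ be an index $j$ that maximizes $\hat\psi_{z,i}(\{j\})$, and let $y$ be the maximum. The sum of cubes over singletons is at most $\max\{y,0\}$, and $y\ge-1$. So $(1-y)/2\le1-\sum_j\hat\psi(\{j\})^3$. The left side is the probability, given $z$, that $T'(i)\ne\Omega(\pi_z(i))$. Hence

$$\|T'\oplus(\Omega\circ\pi_Z)\|\le16\alpha .$$

Apply this to both samples in (A.4), and use $\Omega_1\oplus\Omega_2=S$. Every matched pair then satisfies

$$\|S'\oplus(S\circ\pi_Z)\|\le33\alpha .\tag{A.5}$$

*Step 4: Permutations.* Apply (A.5) to the matched pair with $H(S'\mid Z)\ge(1-\gamma)n$. By (III.2),

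$$(1-\gamma)n\le H(S\circ\pi_Z\mid Z)+nh(33\alpha)\le\mathbb E|\pi_Z([n])|+nh(33\alpha).$$

Each $\pi_z$ becomes a permutation after changing $n-|\pi_z([n])|$ of its values. This adds at most $\gamma+h(33\alpha)$ to (A.5). ∎

*Proof of Lemma 5, part 2.* Let $A$ be a $\delta$-solution of length $n$. In this proof all entropies are divided by $n$. Constants in $O(\cdot)$ are computable from the test and $L$.

*Independence.* Call the $r_0$ tuples in (a) *blocks*. Each block contains exactly one of the words returned by $f_0$, and has entropy at most $1+\delta$. Any $j$ of those words have joint entropy at least $j-\delta$. Therefore:

- disjoint families of blocks have mutual information $O(\delta)$;
- each block has conditional entropy at most $2\delta$ given its word from $f_0$.

*All data words have nearly full entropy.* Fix $g$ and drop the subscript. The words $\xi$ and $\eta'$ have entropy at least $1-\delta$. Also

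$$H(\xi'\oplus\eta')\ge H(\eta'\mid\xi,\xi')\ge1-O(\delta).$$

By (b), $H(\xi\oplus\eta\mid\xi'\oplus\eta')=O(\delta)$, and hence $H(\xi\mid\xi',\eta,\eta')=O(\delta)$. Since $H(\xi\mid\eta,\eta')\ge1-O(\delta)$, we obtain $H(\xi')\ge1-O(\delta)$. Exchanging $\xi$ with $\eta'$ and $\xi'$ with $\eta$ gives $H(\eta)\ge1-O(\delta)$.

*The masks form matched pairs.* Let $Z$ be the tuple of all data words. Put $S=M_{l,w}$ and $S'=M_{l,wg}$, and write $V=[\xi,\eta]_S$ and $V'=[\xi',\eta']_{S'}$.

By (c), $H(V,V'\mid\mathbf M_l)\le1+2\delta$. On the other hand, $H(\xi,\eta\mid\mathbf M_l)\ge2-O(\delta)$, and given $\mathbf M_l$ the pair $(\xi,\eta)$ is determined by $V$ and $n$ further bits. So $H(V\mid\mathbf M_l)\ge1-O(\delta)$. Hence $H(V'\mid V,\mathbf M_l)=O(\delta)$, and in particular

$$H(\xi'_{S'}\mid\xi_S,\mathbf M_l,\eta,\eta')=O(\delta).$$

Replacing the conditioning on $(\mathbf M_l,\eta,\eta')$ by conditioning on $(S,S')$ adds at most $I(\xi,\xi';\mathbf M_l,\eta,\eta')=O(\delta)$. The same argument works with primed and unprimed words exchanged. Finally, $I(Z;S,S')=O(\delta)$. So $(S,S')$ is matched for $(\xi_g,\xi'_g)$ with some $\gamma=O(\delta)$.

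*Recovering an action.* The pairs $(M_{1,e},M_{1,g})$ and $(M_{1,g^{-1}},M_{1,e})$ satisfy the two hypotheses of Lemma 6. We obtain permutations $\pi_g^Z$ with

$$\|M_{l,wg}\oplus(M_{l,w}\circ\pi^Z_g)\|\le\beta\qquad\text{for all }l\text{ and all }w,wg\in\mathcal W .$$

For each value of $Z$, these define an action. Composition with a permutation preserves $\|\cdot\|$, so the same bound holds for steps by inverse generators. By induction on the length of $w$,

$$\|M_{l,w}\oplus(M_{l,e}\circ\pi_w^Z)\|\le|w|\beta .$$

*Comparing scores.* We have $H(M_{1,e},\dots,M_{L,e}\mid Z)\ge L-O(\delta)$. By Marton's inequality, there are independent uniform words $\Omega_1,\dots,\Omega_L$, independent of $Z$, such that

$$\|M_{l,w}\oplus(\Omega_l\circ\pi^Z_w)\|=O(\beta+\sqrt\delta)\qquad\text{for all }l,w .$$

Given $Z$ and a slot $i$, the set of $w$ with $\Omega_l(\pi_w^Z(i))=\Omega_l(i)$ for all $l$ equals the set of words fixing $i$, except with probability at most $|\mathcal W|2^{-L}\le\zeta/3$. Each action $\pi^z$ has score at most $\mathrm{val}$. The expected type of $A$ is within $\delta$ of $\mu$, so

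$$\Phi(\mu)\le\mathrm{val}+\zeta/3+O(\beta+\sqrt\delta).$$

The last term is computable and tends to zero with $\delta$. Choose $\delta$ so that it is at most $2\zeta/3$. ∎
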